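# Deterministic Dynamic Nearest Neighbor Searching for Weighted Geodesic and General Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic data structure that maintains $n$ additively weighted point sites in a simple polygon with $m$ vertices under insertions and deletions. It answers geodesic nearest neighbor queries in $O(\log n\log(n+m))$ time, performs updates in $O(\log^{4+\varepsilon}n\,(\log n+\log^2m))$ time for any fixed $\varepsilon>0$, and uses $O(m+n\log^2n)$ space. The best published bounds for weighted sites exceed $\sqrt n$. For any family of constant-complexity distance functions in the plane with linear-size Voronoi diagrams, we obtain $O(\log^2n)$ query time and $O(\log^{4+\varepsilon}n)$ update time. Earlier polylogarithmic solutions for such families were randomized and amortized, whereas all our bounds are deterministic and worst-case. Our main tool for these families is a deterministic $O(n\log n)$-time construction of vertical shallow cuttings of optimal size.

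## 1 Introduction

In nearest neighbor searching, every *site* $s$ of a set $S$ has a distance function $f_s$, and a query with a point $q$ asks for a site that minimizes $f_s(q)$. In the dynamic problem, sites may also be inserted and deleted. We study two settings.

- In the *geodesic setting*, sites and queries lie in a simple polygon $P$ with $m$ vertices. Here $f_s(q)$ is the length of the shortest path $\pi(s,q)$ in $P$, plus a real weight $w_s$.
- In the *general setting*, the $f_s$ are continuous semialgebraic functions on $\mathbb R^2$ of constant description complexity, and the lower envelope of any $N$ of them has complexity $O(N)$. Additively weighted Euclidean distances and $L_p$ distances are examples.

**Motivation.** Arge and Staals [3] arrived at the geodesic problem while looking for the closest habitat that a species can reach over land. Weights let a site carry a cost of its own. They also arise in Dijkstra-type algorithms on geometric graphs, where the weight of a site is the distance already traveled [6, 16].

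Polylogarithmic solutions to these problems rest on *shallow cuttings*, which describe the $k$ nearest sites of all query points by $O(n/k)$ short lists. For planes in $\mathbb R^3$, and thus for the Euclidean distance, these can be computed deterministically in optimal time. For other distances the corresponding algorithms are randomized.

**Related Work.** For the Euclidean distance, Agarwal and Matoušek [2] obtained $O(n^\varepsilon)$ time per operation, and Chan [8] obtained the first polylogarithmic bounds. Using the deterministic cuttings of Chan and Tsakalidis [10], Chan [9] later achieved $O(\log^2n)$ query time, $O(\log^2n)$ amortized insertion time, and $O(\log^4n)$ amortized deletion time.

Kaplan et al. [16] extended Chan's approach to the general setting. Liu [19] gave a randomized construction of optimal-size cuttings, which matches Chan's bounds in expectation. Brewer and Wang [6] describe a deterministic counterpart as an important open problem, already for additively weighted Euclidean distances.

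For unweighted sites in a simple polygon, Arge and Staals [3] and Oh and Ahn [20] gave structures with roughly $\sqrt n$ time per operation. Agarwal, Arge, and Staals [1] achieved $O(\log^2n\log^2m)$ query time with $O(m+n\log^3n\log m)$ space. Their expected amortized update times are $O(\log^5n\log m+\log^4n\log^3m)$ for insertions and $O(\log^7n\log m+\log^6n\log^3m)$ for deletions. For weighted sites, and for farthest neighbors, Brewer and Wang [6] recently obtained $O(\sqrt n\log(n+m))$ query time and $O(\sqrt n(\log n+\log^2m))$ amortized deletion time.

**Our Results.** Fix $\varepsilon>0$. We prove the following deterministic worst-case bounds.

| Setting | Query | Update | Space |
|---|---|---|---|
| Weighted geodesic | $O(\log n\log(n+m))$ | $O(\log^{4+\varepsilon}n\,(\log n+\log^2m))$ | $O(m+n\log^2n)$ |
| General | $O(\log^2n)$ | $O(\log^{4+\varepsilon}n)$ | $O(n\log n)$ |

The first row also holds for unweighted farthest neighbors. Even without weights, it improves the query, deletion, and space bounds of [1].

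The second row answers the question of Brewer and Wang up to a factor $\log^\varepsilon n$ in the time per update. We do not remove this factor, and our insertions are no faster than our deletions. On the other hand, all polylogarithmic update bounds cited above are amortized, including the Euclidean ones.

For the cuttings themselves nothing is lost. In the general setting we construct a vertical $k$-shallow cutting of size $O(n/k)$ in $O(n\log n)$ deterministic time. As a consequence, the Voronoi diagram of every such family can be computed in $O(n\log n)$ deterministic time.

**The Global Approach.** Sections 2 and 3 reduce the dynamic problem to computing *covers*, which retain only the lists of a shallow cutting. Deletions are handled by Chan's mechanism. To avoid amortization, we arrange the rebuilding in a binary tree over time. This resembles the offline structure of [3], but needs no knowledge of future updates.

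We compute covers for geometrically decreasing values of $k$. Refining each list separately would lose a constant factor in size per step, so the number of lists must be reduced again after each step. Chan and Tsakalidis do this for planes using convexity and planar separators.

In Section 4 we keep their use of separators, and replace convexity by a count of shallow vertices that adds up over the separated regions. That argument requires any two bisectors to cross $O(1)$ times, which fails in a polygon. Section 5 therefore uses a different reduction, based on the Voronoi diagrams of a constant number of derandomized samples. Section 6 combines the parts.

## 2 An Overview of the Data Structure

We work in the real RAM. As in [16, 19], operations on a constant number of constant-complexity semialgebraic sets take constant time. Sites *tie* at a point if their functions have the same value there. We make the usual general position assumptions:

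- No four sites tie at any point.
- In the general setting, two sites tie on a set of dimension at most one, their *bisector*, and three sites tie at finitely many points.
- In the geodesic setting, the sites are interior to $P$, no two tie at a site or at a vertex of $P$, and no three tie on $\partial P$.

A set $D\subseteq A$ is a *prefix* of $A$ if there is a point at which no site of $A\setminus D$ is strictly nearer than a site of $D$. A *$k$-cover* of $A$ is a family of subsets of $A$, called *lists*, such that every prefix with at most $k$ sites is contained in a list. We require each list to have at most $ck$ sites and the total length to be at most $c|A|$, for an integer constant $c$.

We need two static algorithms for sets of $N\le n$ sites. Their costs involve parameters $\tau\ge1$ and $Q\ge\log n$.

- **(C)** For any $k$, a $k$-cover can be computed in $O(\tau N\log(2+N/k))$ time and $O(\tau N)$ space.
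- **(S)** A *static structure* that returns a nearest site and its distance in $O(Q)$ time can be built in $O(\tau N\log n)$ time and $O(\tau N)$ space.

Our data structure consists of $O(\log n)$ *groups* and a small *buffer*. When a group is built on a set $A$, it *keeps* most sites of $A$ and *rejects* the others. It stores a static structure on the kept sites. Rejected sites are passed to a smaller group.

**Handling a Query.** We query the static structures of the buffer and of the groups in service. We discard answers that are no longer in $S$, and return the nearest remaining answer. This takes $O(Q\log n)$ time.

**Handling Updates.** New sites enter the buffer and later move into groups. A deleted site stays in the static structures, where it may hide other sites. Each group therefore responds to a deletion by *evicting* a few of its kept sites. We treat an evicted site as if it had just been inserted. Eviction is not a deletion, and it causes no further evictions.

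## 3 Maintaining the Groups

### 3.1 Building a Group

The pruning and eviction rules below are those of Chan [8, 9], with the pruning threshold of Kaplan et al. [16]. Evicting a constant number of sites per list at a time appears in the conference version of [8]; see [23]. Our addition is the choice of the index $i'$, which allows us to use (C) as a black box at a cost of only a factor $\log^\varepsilon n$.

**Lemma 1.** *On a set $A$ of $N\le n$ sites we can build, in $O(\tau N\log^{1+\varepsilon}n)$ time and $O(N(\tau+\log n))$ space, a group with the following properties.*

1. *It rejects at most $N/4$ sites.*
2. *It processes a deletion in $O(\log n)$ time, evicting at most $\kappa=O(\log n)$ sites.*
3. *Suppose that $z$ is a nearest undeleted site of $A$ at $q$, and that $z$ is kept and has not been evicted. Then a query with $q$ returns an undeleted site that is as near as $z$.*

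*Proof.* Assume $N\ge2$. Let $\ell=\lceil\log_2N\rceil$, $k_i=2^{\ell-i}$, and $g=\max(2,\lceil\ell^\varepsilon\rceil)$. For $1\le i\le\ell$, write $i$ in base $g$, and obtain $i'<i$ by setting its least significant nonzero digit to zero.

Start with $A_0=A$ and $\Gamma_0=\{A\}$. For $i=1,\dots,\ell$, do the following.

- Compute a $k_i$-cover of $C\cap A_{i-1}$ for every $C\in\Gamma_{i'}$. Let $\Gamma_i^*$ consist of all resulting lists.
- Obtain $A_i$ from $A_{i-1}$ by removing every site that occurs in more than $\mu$ lists of $\Gamma_1^*,\dots,\Gamma_i^*$ together.
- Obtain $\Gamma_i$ by intersecting the lists of $\Gamma_i^*$ with $A_i$.

The kept sites are those of $A_\ell$. An index has $O(1/\varepsilon)$ digits, so each $\Gamma_i^*$ has total length at most $c'N$, where $c'=c^{O(1/\varepsilon)}$. With $\mu=4c'\ell$, at most $N/4$ sites are rejected. Every site occurs in at most $\mu+1$ lists of $\Gamma_0,\dots,\Gamma_\ell$.

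Step $i$ takes $O(\tau N(i-i'))$ time. At most $\ell/g^a$ indices have their least significant nonzero digit in position $a$, and these satisfy $i-i'<g^{a+1}$. Hence $\sum_i(i-i')=O(\ell g)$, which gives the construction time.

Each list of $\Gamma_0,\dots,\Gamma_\ell$ has a pointer, initially at its start. When a site is deleted, we advance the pointer of each list containing it by $2c$ positions, and evict the kept sites that are passed. This proves property 2.

For property 3, let $D$ consist of $z$ and the deleted sites that are at least as near to $q$ as $z$. This is a prefix of $A$. We show by induction that $D_i=D\cap A_i$ is contained in a list of $\Gamma_i$. This is clear for $i=0$.

For $i\ge1$, the list of $\Gamma_{i-1}$ containing $D_{i-1}$ has at most $2ck_i$ sites. Its pointer has not passed $z$, so fewer than $k_i$ of them are deleted. Thus $|D_{i-1}|\le k_i$. Also $D_{i-1}\subseteq D_{i'}\subseteq C$ for some $C\in\Gamma_{i'}$. So $D_{i-1}$ is a prefix of $C\cap A_{i-1}$ and lies in a list of $\Gamma_i^*$. This completes the induction.

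The list containing $D_\ell$ has at most $c$ sites, so a single deletion in it would have evicted $z$. Hence $D_\ell=\{z\}$, and no deleted kept site is as near as $z$. ∎

### 3.2 Scheduling the Rebuilds

Assume for now that $S$ starts empty and never has more than $n$ sites. Update number $t$ takes place in *round* $t$. A point that is deleted and inserted again counts as a new site.

The *stamp* of a site in $S$ is the last round in which it was inserted or evicted from any group. We store $S$ in balanced search trees by identifier and by stamp. Put
$$E=1+3\kappa\lceil\log_2n\rceil,\qquad N_i=2^{i+2}E,$$
and let $L\ge1$ be the least index with $N_L\ge n$.

A *block* of level $i$, for $1\le i\le L$, is an interval of rounds $J=(u,u+2^i]$, where $2^i$ divides $u$. Its *cutoff* is $c(J)=u-2^i$. For $i<L$, its *parent* $J'$ is the block of level $i+1$ that contains it.

Each block has a group, which is empty if $c(J)\le0$. Otherwise the group goes through three phases.

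1. In the $2^{i-1}$ rounds after $c(J)$, we collect its input $A(J)$ and build it, spreading the work evenly.
2. In the next $2^{i-1}$ rounds, it catches up on the updates after $c(J)$, at two updates per round.
3. During $J$ it is *in service* and processes each update as it occurs. Afterwards it is discarded.

A group ignores all updates other than deletions of sites in $A(J)$.

At level $L$, the input $A(J)$ consists of the sites with stamp at most $c(J)$. At a lower level, it consists of the sites rejected by the group of $J'$ and the sites with stamp in $(c(J'),c(J)]$. The parent's group is already built, since $c(J)-c(J')\in\{2^i,2^{i+1}\}$.

We read a range of stamps by repeated successor searches. New stamps exceed $c(J)$, so sites can leave this range during the scan but cannot enter it. We skip rejected sites that are no longer in $S$. Thus every deletion of a site of $A(J)$ occurs after round $c(J)$, and a group in service has processed all such deletions so far.

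At the end of each round we rebuild the buffer. Let $J_1$ be the current block of level 1. The buffer is a static structure on the sites of $S$ that were rejected by the group of $J_1$ or have stamp greater than $c(J_1)$.

**Lemma 2.** *A block $J$ of level $i$ satisfies $|A(J)|\le\min(n,N_i)$, the buffer has $O(E)$ sites, and queries are answered correctly.*

*Proof.* At any time, each level has one group in service and one in preparation. Together they process at most three deletions per round. Hence at most $E$ stamps are issued per round.

All sites of $A(J)$ were present at the end of round $c(J)$, so $|A(J)|\le n\le N_L$. For $i<L$, downward induction gives
$$|A(J)|\le N_{i+1}/4+2^{i+1}E=N_i.$$
The buffer has at most $N_1/4+4E$ sites.

Let $z$ be a nearest site of $S$ at $q$, with stamp $\sigma$. Let $J_1\subset\dots\subset J_L$ be the current blocks. If $\sigma>c(J_1)$, then $z$ is in the buffer. Otherwise take the largest $i$ with $\sigma\le c(J_i)$. The stamp of $z$ has not changed since round $\sigma$, so $z\in A(J_i)$.

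Now either the groups of $J_i,\dots,J_1$ all reject $z$, which puts it in the buffer, or the group of some $J_h$ with $h\le i$ keeps it. That group has not evicted $z$, since this would have produced a stamp greater than $c(J_h)\ge\sigma$. By Lemma 1 it returns a site of $S$ that is as near as $z$. ∎

Each level spends $O(\tau N_i\log^{1+\varepsilon}n/2^i)=O(\tau\log^{3+\varepsilon}n)$ time per round on building. This dominates the time for evictions, for the buffer, and for gradually freeing discarded groups. The groups that exist at any moment have $O(n)$ input sites in total.

Global rebuilding [21] removes the need to know $n$. We repeatedly start a successor structure with capacity $2|S|+O(1)$, copy four sites into it per round, and keep it up to date. It takes over when the copy is complete. This proves the following theorem.

**Theorem 3.** *Given deterministic algorithms for (C) and (S), there is a deterministic dynamic nearest neighbor structure of size $O(n(\tau+\log n))$ with worst-case query time $O(Q\log n)$ and worst-case update time $O(\tau\log^{4+\varepsilon}n)$.*

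## 4 Computing Shallow Cuttings for General Distances

Let $A$ be a set of $N$ sites in the general setting. We identify a site with the graph of its function. The *level* of a point of $\mathbb R^3$ is the number of sites of $A$ strictly below it.

We split each bisector, by a fixed semialgebraic rule, into $O(1)$ points and arcs. Each arc is vertical or $x$-monotone and has at least one finite endpoint. The split points, lifted to the two sites, are the *features* of the pair. The features of a triple are the $O(1)$ common points of its three sites. Since lower envelopes have linear complexity, the Clarkson–Shor bound [11] shows that for $d\in\{2,3\}$,
$$O(Nk^{d-1})\text{ of the $d$-tuples have a feature of level }O(k).\tag{1}$$

A *trapezoid* is a closed region bounded by at most two vertical sides and at most two $x$-monotone bisector arcs. A *prism* consists of the points over a trapezoid that are on or below one site, its *ceiling*. We also allow the prism $\mathbb R^3$, which has no ceiling. The *conflict list* of a prism consists of the sites that are strictly below some point of it.

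A *(vertical) $k$-shallow cutting* is a set of prisms such that

- their trapezoids cover the plane and have disjoint interiors,
- more than $k$ sites are on or below every ceiling point, and
- every conflict list has at most $5k$ sites.

A point of level at most $k$ lies in every prism whose trapezoid contains its projection. As at most three sites tie, every prefix with at most $k-2$ sites is contained in a conflict list.

We use two known sampling results. Let $Z$ be a finite set with a family of subsets, called *ranges*. For a range $X$ and $Y\subseteq Z$, write $\overline Y(X)=|X\cap Y|/|Y|$.

- **(A)** [7] Suppose that the traces of the ranges on any subset can be listed in time polynomial in the size of that subset. Then, for constant $\eta>0$, one can compute in $O(|Z|)$ deterministic time a set $Y$ of size $\eta^{-O(1)}$ with $|\overline Y(X)-\overline Z(X)|\le\eta$ for all ranges $X$. Semialgebraic ranges of constant complexity satisfy the hypothesis.
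- **(B)** [14] Suppose that the VC-dimension is bounded and $0<\nu\le1/2$. If $R$ consists of at least $a_0\nu^{-1}\log\nu^{-1}$ independent uniform draws from $Y$, where $a_0$ depends only on the dimension, then with probability at least $3/4$ all ranges satisfy
$$|\overline R(X)-\overline Y(X)|\le\tfrac14\max(\overline Y(X),\nu).\tag{2}$$

Let $K=8k$, and suppose that we have a $K$-shallow cutting with $M$ prisms, together with its conflict lists. We turn it into a $k$-shallow cutting. Let $r$ be a large constant, and assume that $N>5k$ and that $k\ge k_0$, a constant that is large in terms of $r$. In the size bounds of Lemmas 4 and 5, the hidden constants do not depend on $r$.

**Lemma 4.** *In $O(M\log M)$ time we can find a planar map with $O(1+M/\sqrt r)$ edges and faces, such that the closure of each face is a union of at most $r$ trapezoids, and each edge lies on a side of a single trapezoid.*

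*Proof.* Call two trapezoids adjacent if they share a boundary arc of positive length. The adjacency graph is planar, and a sweep computes it. By the theorem of Lipton and Tarjan [18], we can find $O(M/\sqrt r)$ trapezoids whose removal leaves components of size at most $r$. Our map is formed by the boundaries of these trapezoids. Each face is a removed trapezoid or a component.

A vertex of the map is a corner of a removed trapezoid, or a point where the top of one meets or leaves the bottom of another. The pairs with a contact of the second kind form a planar graph, and each pair contributes $O(1)$ vertices. The size bound follows. ∎

Fix an open face $U$ with $\beta$ boundary edges. Let $Z$ be the union of the conflict lists of its prisms, and let $W$ be the part of these prisms over $U$. Let $V_d$ be the number of ordered $d$-tuples of $Z$ that have a feature in $W$. The next lemma shows that the cost of cutting $U$ afresh does not depend on the old trapezoids inside it.

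**Lemma 5.** *In $O(|Z|)$ time we can compute the prisms and conflict lists of a $k$-shallow cutting of $A$ over the closure of $U$. The number of prisms is*
$$O\!\left(1+\beta\log^2r+\sum_{d=2}^3\Big(\frac{\log r}{k}\Big)^dV_d\right).$$

*Proof.* Put $t=|Z|$, so that $5k\le t\le40rk$. A point strictly above an old ceiling has at least $K-2$ sites of that prism's conflict list below it. Therefore:

$(*)$ If a point over the closure of $U$ has at most $5k+3$ sites of $Z$ strictly below it, then it lies in an old prism of $U$, and all sites of $A$ strictly below it belong to $Z$.

*Choosing a sample.* Call the following subsets of $Z$ *standard ranges*: the sites in conflict with a prism, the sites strictly below a point, the sites on or below a point, and single sites. They are semialgebraic ranges whose complexity, and hence VC-dimension, is independent of $r$.

Let $\nu=k/t$ and $u=\lceil a(t/k)\log r\rceil$, where the constant $a$ is large enough for (B) to apply with $u$ draws. Let $j=\lceil2ku/t\rceil=O(\log r)$. Then $2k\le jt/u\le3k$.

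Let $\varphi_d$ be the predicate that $d$ sites are distinct and have a feature in $W$. Fixing all its arguments but one gives a semialgebraic range whose complexity depends only on $r$. Apply (A) with $\eta=u^{-3}$ to these ranges and the standard ranges. This yields a set $Y$ of constant size. Replacing one argument at a time shows that
$$\Pr_{Y^d}[\varphi_d]\le\Pr_{Z^d}[\varphi_d]+d\eta=V_d/t^d+d\eta.$$

Let $R$ consist of $u$ independent draws from $Y$, and let $v(R)$ be the number of its pairs and triples with a feature in $W$. Then
$$\mathbf E[v(R)]\le\sum_{d=2}^3u^d(V_d/t^d+d\eta)=O\!\left(1+\sum_{d=2}^3\Big(\frac{\log r}{k}\Big)^dV_d\right).\tag{3}$$
Single sites are ranges, so $1/|Y|\le\eta+1/t\le2u^{-3}$, by the choice of $k_0$. A repeated draw thus has probability at most $1/u\le1/5$. By (B) and Markov's inequality, some $u$-element subset $R\subseteq Y$ satisfies (2) for all standard ranges and has $v(R)$ at most four times the expectation in (3). We try all subsets of $Y$, and among those of size $u$ that satisfy (2) we take one minimizing $v(R)$. This takes constant time.

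For every standard range $X$ we now have
$$\Big|\tfrac tu|X\cap R|-|X|\Big|\le|X|/4+k/2.$$
It follows that
$$|X\cap R|\ge j\ \Rightarrow\ |X|>k,\qquad |X\cap R|\le j\ \Rightarrow\ |X|<5k,\tag{4}$$
and that a standard range with at most $5K$ sites contains $O(j)$ sites of $R$.

*The new prisms.* As in [16], we take the ceilings from a level of the sample. Let $h(q)$ be the $j$-th smallest value of the sites of $R$ at $q$. Let $\Sigma$ be the set of points in the closure of $U$ at which two or more sites of $R$ attain this value. We take the vertical decomposition of $U$ induced by $\Sigma$ and $\partial U$.

Over the interior of each resulting trapezoid, a single site attains $h$, and the same $j-1$ sites of $R$ are below it. We make this site the ceiling. By (4), more than $k$ sites are on or below each ceiling point, and fewer than $5k$ sites of $Z$ conflict with the prism. By $(*)$, no other site of $A$ does. There are constantly many prisms, so we can compute their lists by scanning $Z$.

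*Counting.* The number of trapezoids is linear in $1+\beta$ plus the number of arcs of $\Sigma$. Along a bisector, membership in $\Sigma$ changes only at $\partial U$ or where a third site of $R$ ties. So every arc of $\Sigma$ in $U$ has an endpoint $q$ such that $q\in\partial U$ or $(q,h(q))$ is a feature of $R$. Each such point is incident to $O(1)$ arcs. By (4) and $(*)$, these features lie in $W$ when $q\in U$, so there are $O(v(R))$ of them.

Consider a boundary edge $e$, which lies on a side of an old trapezoid $\Delta$. For $q\in e\cap\Sigma$, a point just above $(q,h(q))$ has level at most $5k+3\le K$, by (4) and $(*)$. Hence the sites that attain $h(q)$ are in the conflict list of $\Delta$. That list contains $O(j)$ sites of $R$. Each of their $O(j^2)$ bisectors meets $e$ in $O(1)$ components, so $e$ accounts for $O(j^2)$ endpoints. ∎

We apply Lemma 5 to every face. The sets $W$ of different faces are disjoint, and their points have level at most $5K$. By (1), the values $V_d$ therefore sum to $O(Nk^{d-1})$. The new cutting has
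$$O\!\left(\frac Nk\log^3r+\frac{M\log^2r}{\sqrt r}\right)$$
prisms. For a sufficiently large constant $r$, this is at most $M+O(N/k)$.

To reach a given $k$, start with the prism $\mathbb R^3$ and the least parameter $8^ik\ge N/5$, and perform $i$ steps. The increments form a geometric series, so the cutting with parameter $K$ has $M=O(1+N/K)$ prisms. A step takes $O(N+M\log M)$ time. We have proved the following.

**Theorem 6.** *In the general setting, for every $k\ge k_0$, a vertical $k$-shallow cutting of $N$ sites with $O(1+N/k)$ prisms can be computed, with its conflict lists, in $O(N\log(2+N/k))$ deterministic time and $O(N)$ space.*

## 5 Computing Covers in a Simple Polygon

In this section $\tau=\log n+\log^2m$. We preprocess $P$ in $O(m)$ time for shortest path queries [13] and ray shooting [15], each in $O(\log m)$ time, and for the following result.

**Lemma 7 (Brewer and Wang [6, Theorems 1 and 2]).** *The geodesic Voronoi diagram of $N$ weighted sites can be computed implicitly in $O(N\log N+N\log^2m)$ time, together with a structure that answers nearest neighbor queries in $O(\log(N+m))$ time. The same holds for the farthest diagram and farthest neighbor queries of unweighted sites.*

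The implicit diagram records the $O(N)$ Voronoi vertices, the endpoints of edges on $\partial P$, and the edges with their defining sites. We also use that the bisector $b(y,z)$ of two sites is either empty or a smooth curve that joins two points of $\partial P$ and otherwise avoids $\partial P$. This is due to Aronov [4]; see [6, Lemma 1] for weighted sites.

### 5.1 Geometric Primitives

A *disk* of a set $X$ of sites is a subset of the form $\{z\in X:f_z(x)\le h\}$. Since $X$ is finite, a strict inequality also defines a disk. We write $D(x,y)$ for the disk with $h=f_y(x)$.

**Lemma 8.** *(i) Along a geodesic starting at $y$, the function $f_y-f_z$ is nondecreasing and has at most one zero. (ii) Along $b(y,y')$, the function $f_y-f_z$ changes sign at each of its zeros, for any third site $z$.*

*Proof.* If two sites tie at $x$, their geodesics arrive at $x$ from different directions. Otherwise we could follow both backwards to a site or a vertex of $P$ at which the two sites tie.

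Along a geodesic from $y$, the function $f_y$ grows at unit speed and $f_z$ grows at most at unit speed. If there were two zeros, the geodesics from $y$ and $z$ would run together between them. This proves (i).

A zero in (ii) is an interior point of $P$. The gradients of the three functions there are distinct unit vectors, and three distinct points of a circle are not collinear. So the gradients of $f_y-f_{y'}$ and $f_y-f_z$ are linearly independent. ∎

By (i), $D(x,y)$ shrinks when $x$ moves towards $y$ along $\pi(y,x)$. It grows when $x$ *moves away* from $y$, by which we mean that $x$ follows the extension of the last segment of $\pi(y,x)$, at most until it reaches $\partial P$. If $x=y$, any direction will do.

A *track* of $y$ is either a nonempty bisector $b(y,y')$, or $\partial P$ cut open at a fixed vertex. A site $z$ is *in* at a point $x$ of the track if $z\in D(x,y)$. The points where this changes are the *breakpoints* of $z$. By general position, breakpoints of different sites are distinct.

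The breakpoints of $z$ are vertices of the diagram of $\{y,y',z\}$, or endpoints of $b(y,z)$. So there are $O(1)$ of them, and Lemma 7 finds them in $O(\log^2m)$ time. One distance comparison at the start of the track then determines where $z$ is in.

To order points on $b(y,y')$, move each of them away from $y$ to $\partial P$. This takes $O(\log m)$ time per point. By Lemma 8(i) and the uniqueness of geodesics, the traversed segments are disjoint and lie on the side of $y'$. Their ends therefore appear along $\partial P$ in the same order as the points. We can thus compute and sort the breakpoints of $X$ on a track in $O(\tau|X|)$ time.

For a piece $\sigma$ of a track, let $\mathrm{All}(\sigma)$ be the set of sites that are in throughout $\sigma$, and let $\mathrm{Some}(\sigma)$ be the set of sites that are in somewhere on $\sigma$. The number of sites in their difference is at most the number of breakpoints on $\sigma$.

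### 5.2 Approximating the Disks of a List

Let $\rho$ be a large integer constant, let $k\ge\rho$, and put $K=\rho k$. We first enclose every disk of a short list between two members of a family of constant size. Such pairs are known as *brackets* [12].

**Lemma 9.** *Given a set $X$ of at most $2K$ sites, we can compute in $O(\tau|X|)$ time a family $\mathcal B(X)$ of at most $B=\rho^{O(1)}$ subsets of $X$ with the following property. For every disk $D$ of $X$ there are $I,O\in\mathcal B(X)$ with $I\subseteq D\subseteq O$, $|D\setminus I|\le k$, and $|O\setminus D|\le k$.*

*Proof.* Every nonempty disk has the form $D(x,y)$. If $x$ moves towards $y$, the disk stays the same at least until another of its sites ties with $y$, or $x=y$. So the disk equals $D(y,y)$ or occurs on a track of $y$. We can therefore list the disks of any subset of $X$, and their pairwise differences, with polynomially many primitive operations. By (A), we obtain in $O(\tau|X|)$ time a set $Y\subseteq X$ of size $\rho^{O(1)}$ that meets every difference of two disks having more than $k/4$ sites.

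Cut each track defined by sites of $Y$ into $O(\rho)$ pieces with at most $k/4$ breakpoints each. The family $\mathcal B(X)$ consists of $\emptyset$, $X$, the disks $D(y,y)$ for $y\in Y$, and the sets $\mathrm{All}(\sigma)$ and $\mathrm{Some}(\sigma)$ of all pieces. Let $D$ be a disk with center $x$.

If $Y\cap D=\emptyset$, take $I=\emptyset$. Otherwise let $y$ be a farthest site of $Y\cap D$ at $x$. Move $x$ towards $y$ until another site of $Y\cap D$ ties with $y$, or $y$ is reached. At the final point $x'$ we have $Y\cap D\subseteq D(x',y)\subseteq D$, so at most $k/4$ sites were lost. Take $I=D(y,y)$ if $x'=y$, and otherwise $I=\mathrm{All}(\sigma)$ for the piece containing $x'$.

If $Y\subseteq D$, take $O=X$. Otherwise let $y$ be a nearest site of $Y\setminus D$ at $x$. Move $x$ away from $y$ until another site of $Y\setminus D$ ties with $y$, or $\partial P$ is reached. At the final point $x'$, no site of $Y\setminus D$ is strictly nearer than $y$. Hence $D(x',y)$ contains $D$ and at most $k/4+3$ other sites. Take $O=\mathrm{Some}(\sigma)$ for the piece containing $x'$. ∎

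Call a member of $\mathcal B(X)$ a *small set* of $X$ if it has at most $2k$ sites, and a *large set* if it has at least $K/4$ sites. Every disk of $X$ with at most $k$ sites lies in a small set. Every disk with at least $K/2$ sites contains a large set.

### 5.3 Reducing the Number of Lists

We count as *edges* of a Voronoi diagram both its bisector edges and the arcs of $\partial P$ between consecutive endpoints of those edges, with $\partial P$ cut open as before. The diagram of a set $R$ has at most $c_0|R|$ edges, for a constant $c_0$. Each edge of the cell of $y$ lies on a track of $y$.

An *island* of a site $z\notin R$ is a maximal interval of an edge on which $z$ is in, and which contains neither end of the edge. The next lemma is a geodesic analogue of the connectivity of conflicts in abstract Voronoi diagrams [17].

**Lemma 10.** *A site has at most one island in the diagram of $R$.*

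*Proof.* Let $V$ be the closed cell of $z$ in the diagram of $R\cup\{z\}$. It contains all islands of $z$, and it is connected by Lemma 8(i). Let $J$ be an island on an edge $e$ of the cell of $y$. We show that $V$ meets the edges only in $J$.

Suppose that $e\subseteq\partial P$. Then $J$ is the entire part of $\partial P$ on the side of $z$ of $b(y,z)$. A point $x\in V$ that moves away from $y$ stays on this side, so it ends in $J$. There $y$ is the unique nearest site of $R$, and by Lemma 8(i) the same is true at $x$. So $x$ lies on no bisector edge, and if $x\in\partial P$ then $x\in J$.

Now suppose that $e\subseteq b(y,y')$. Choose points $a,a'$ on $e$ just beyond the ends of $J$, so that the arc $e'$ between them meets $V$ exactly in $J$. By Lemma 8(i), the four geodesics from $y$ and $y'$ to $a$ and $a'$ avoid $V$.

Let $T_y$ be the open region enclosed by $\pi(y,a)$, $e'$, and $\pi(a',y)$. It avoids $\partial P$ because $P$ is simple. A point of $T_y$ that moves away from $y$ cannot meet $\pi(y,a)$ or $\pi(y,a')$, since geodesics are unique. So it reaches $e'$, and Lemma 8(i) shows that $y$ is the unique nearest site of $R$ throughout $T_y$. Thus $T_y$ meets no edge.

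The same holds for the region $T_{y'}$ on the other side of $e'$. The union of $T_y$, $T_{y'}$, and the interior of $e'$ is open, and its boundary lies on the four geodesics. It therefore contains the connected set $V$. ∎

**Lemma 11.** *Let $A$ have $N>K$ sites. Suppose that we have $M=O(N/K)$ lists of size at most $2K$, such that every disk of $A$ with at most $K$ sites lies in a list. In $O(\tau N)$ time we can compute at most $M+c_1N/k$ lists of size at most $2k$, such that every disk with at most $k$ sites lies in a list. The constant $c_1$ depends only on $\rho$.*

*Proof.* *Choosing samples.* Let $H=\rho^2B$. Given samples $R_1,\dots,R_\rho\subseteq A$, define the *penalty* $\psi(C)$ of a list $C$ as the sum of three terms:

- the number of small sets of $C$ that meet every sample,
- the number of pairs of a large set of $C$ and a sample that are disjoint, and
- $\sum_j|R_j\cap C|/H$.

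A list is *bad* if its penalty is at least 1, and *good* otherwise.

If each site joins each sample independently with probability $p=1/(4k)$, then
$$\mathbf E[\psi(C)]\le B2^{-\rho}+\rho Be^{-\rho/16}+\frac1{2B}\le\frac1B$$
for large $\rho$, because $B$ is polynomial in $\rho$. The method of conditional expectations therefore yields samples with
$$\sum_C\psi(C)+6c_0\sum_j|R_j|\le\frac MB+6c_0\rho pN.\tag{5}$$

This takes $O(N)$ time. For each sample and each small or large set, we store whether the set has been hit and how many of its sites are undecided. With a table of powers of $1-p$, deciding one site for one sample takes constant time, plus constant time per list containing the site.

*The new lists.* For every bad list, we output its small sets.

For each sample $R$, compute its Voronoi diagram. For each track $\gamma$ that carries an edge, let $X_\gamma$ be the union of the good lists that contain the one or two sites defining $\gamma$. The *depth* of a point of $\gamma$ is the number of sites of $X_\gamma$ that are in at that point.

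Cut each edge on $\gamma$ into pieces with exactly $K$ breakpoints of $X_\gamma$, except for a last piece that may have fewer. Call a piece $\sigma$ *shallow* if it has a point of depth at most $K$. In that case $\mathrm{Some}(\sigma)$, taken within $X_\gamma$, has at most $2K$ sites, and we output its small sets.

A good list has fewer than $H$ sample sites, so it contributes to $O(1)$ tracks. Hence $\sum_\gamma|X_\gamma|=O(N)$. We sort the breakpoints and sweep each track once, maintaining the sites that are in. Including the applications of Lemma 9, this takes $O(\tau N)$ time, plus $O(\tau K)$ time per shallow piece.

*Counting.* Every point of a shallow piece has depth at most $2K$. Consider an edge $e$, and the maximal intervals of $e$ on which a site is in and which contain the first end of $e$. At most $2K$ of them terminate at a point of depth at most $2K$, because the earliest such point lies in all of them. The same holds for the other end of $e$.

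All remaining breakpoints on $e$ are ends of $e$ or ends of islands. So an edge with $i_e$ islands has at most
$$1+\frac{4K+2+2i_e}{K}\le6+\frac{2i_e}{K}$$
shallow pieces. By Lemma 10, a sample $R$ has at most $6c_0|R|+2N/K$ shallow pieces.

Each bad list and each shallow piece yields at most $B$ new lists. By (5), there are at most $M+c_1N/k$ new lists. There are $O(N/K)$ shallow pieces, so the time bound also follows.

*Correctness.* Let $D$ be a disk with center $x$ and at most $k$ sites. If a bad list contains $D$, then so does one of its small sets. Assume therefore that every list containing $D$ is good.

Increase the radius of $D$ until the disk has between $K/2$ and $K$ sites. It then lies in a good list and contains a large set of that list, so all samples are nonempty. Moreover, $D$ lies in a small set of that list, so some sample $R$ avoids $D$. Let $y$ be a nearest site of $R$ at $x$.

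Starting again from $D$, increase the radius to $f_y(x)$. Then move $x$ away from $y$ until it reaches an edge of the cell of $y$, at a point $x'$. Throughout this process, the sites strictly inside the current radius form a disk that avoids $R$. This disk only grows, by at most three sites at a time.

If $|D(x',y)|>K$, then one of these disks has between $K/2$ and $K$ sites. It contains $D$, so it lies in a good list. It then contains a large set of that list, and this large set avoids $R$. This contradicts the list being good.

Hence $|D(x',y)|\le K$, and $D(x',y)$ lies in a good list. This list contains the sites that define the track $\gamma$ of the edge through $x'$, so it is part of $X_\gamma$. The piece $\sigma$ containing $x'$ is thus shallow, and
$$D\subseteq D(x',y)\subseteq\mathrm{Some}(\sigma).$$
One of the small sets of $\mathrm{Some}(\sigma)$ contains $D$. ∎

Now let $k$ be any target value. If $N=O(k)$, the single list $A$ is a $k$-cover. Otherwise, let $K$ be the least power of $\rho$ with $K\ge N$, and start with the small sets of $A$. Apply Lemma 11 repeatedly, down to the least power of $\rho$ that is at least $k+2$.

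The increments again form a geometric series, so the bound $M=O(N/K)$ holds at every step. A prefix with at most $k$ sites lies in a disk with at most $k+2$ sites. This gives the following theorem.

**Theorem 12.** *After $O(m)$ preprocessing of $P$, a $k$-cover of any $N\le n$ weighted sites can be computed deterministically in $O(\tau N\log(2+N/k))$ time and $O(\tau N)$ space, where $\tau=\log n+\log^2m$.*

## 6 Putting Everything Together

It remains to supply (C) and (S) to Theorem 3 in each setting.

**Theorem 13.** *Let $P$ be a simple polygon with $m$ vertices, and fix $\varepsilon>0$. After $O(m)$ preprocessing, a deterministic structure of size $O(m+n\log^2n)$ maintains $n$ additively weighted sites in $P$. In the worst case, a geodesic nearest neighbor query takes $O(\log n\log(n+m))$ time, and an insertion or deletion takes $O(\log^{4+\varepsilon}n\,(\log n+\log^2m))$ time.*

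*Proof.* Theorem 12 and Lemma 7 give (C) and (S) with $\tau=\log n+\log^2m$ and $Q=\log(n+m)$. For the space, note that $n\log^2m$ is $O(n\log^2n)$ if $m\le n^2$, and $O(m)$ otherwise. ∎

**Theorem 14.** *In the general setting, for any fixed $\varepsilon>0$, a deterministic structure of size $O(n\log n)$ maintains $n$ sites. In the worst case, a nearest neighbor query takes $O(\log^2n)$ time, and an insertion or deletion takes $O(\log^{4+\varepsilon}n)$ time.*

*Proof.* The conflict lists of a $\max(k+2,k_0)$-shallow cutting form a $k$-cover, so Theorem 6 gives (C) with $\tau=1$. For (S), build a $k_0$-shallow cutting and a point location structure [22] on its trapezoids. A query locates a trapezoid and scans its conflict list, which has constant size. Hence $Q=\log n$. ∎

**Farthest neighbors.** For unweighted sites in $P$, Section 5 also applies with disks replaced by their complements. Lemma 9 carries over by complementing its sets. In Lemma 11 we use the farthest diagram of $R$, take $y$ to be a farthest site of $R$, decrease the radius to $f_y(x)$, and then move $x$ towards $y$.

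The complement grows during this process, and it would contain every site at $x=y$. So if it ends with at most $K$ sites, the motion has stopped on a bisector edge. There are no islands, because three unweighted sites tie at no more than one point [5]. The rest of the proof is unchanged, and Lemma 7 supplies (S). We apply Theorem 3 to the negated distances.

**Corollary 15.** *The bounds of Theorem 13 also hold for geodesic farthest neighbor queries among unweighted sites.*

**Voronoi diagrams.** In the general setting, a $k_0$-shallow cutting of $n$ sites has $O(n)$ prisms with conflict lists of constant size. We can compute the lower envelope over each trapezoid in constant time, and join the pieces with one sweep.

**Corollary 16.** *In the general setting, the lower envelope of $n$ sites, and hence their Voronoi diagram, can be computed in $O(n\log n)$ deterministic time.*

## References

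[1] P. K. Agarwal, L. Arge, and F. Staals. Improved dynamic geodesic nearest neighbor searching in a simple polygon. In *Proc. SoCG*, 2018. arXiv:1803.05765.

[2] P. K. Agarwal and J. Matoušek. Dynamic half-space range reporting and its applications. *Algorithmica*, 13, 1995.

[3] L. Arge and F. Staals. Dynamic geodesic nearest neighbor searching in a simple polygon. arXiv:1707.02961, 2017.

[4] B. Aronov. On the geodesic Voronoi diagram of point sites in a simple polygon. *Algorithmica*, 4, 1989.

[5] B. Aronov, S. Fortune, and G. Wilfong. The furthest-site geodesic Voronoi diagram. *Discrete Comput. Geom.*, 9, 1993.

[6] B. W. Brewer and H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026. To appear in *Proc. SODA*, 2027.

[7] H. Brönnimann, B. Chazelle, and J. Matoušek. Product range spaces, sensitive sampling, and derandomization. *SIAM J. Comput.*, 28, 1999.

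[8] T. M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. *J. ACM*, 57, 2010. Conference version in *Proc. SODA*, 2006.

[9] T. M. Chan. Dynamic geometric data structures via shallow cuttings. *Discrete Comput. Geom.*, 64, 2020.

[10] T. M. Chan and K. Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. *Discrete Comput. Geom.*, 56, 2016.

[11] K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.*, 4, 1989.

[12] K. Dutta, A. Ghosh, and S. Moran. Uniform brackets, containers, and combinatorial Macbeath regions. In *Proc. ITCS*, 2022.

[13] L. J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.*, 39, 1989.

[14] S. Har-Peled and M. Sharir. Relative $(p,\varepsilon)$-approximations in geometry. *Discrete Comput. Geom.*, 45, 2011.

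[15] J. Hershberger and S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. *J. Algorithms*, 18, 1995.

[16] H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth, and M. Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. *Discrete Comput. Geom.*, 64, 2020.

[17] R. Klein, K. Mehlhorn, and S. Meiser. Randomized incremental construction of abstract Voronoi diagrams. *Comput. Geom.*, 3, 1993.

[18] R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.*, 9, 1980.

[19] C.-H. Liu. Nearly optimal planar $k$ nearest neighbors queries under general distance functions. *SIAM J. Comput.*, 51, 2022.

[20] E. Oh and H.-K. Ahn. Voronoi diagrams for a moderate-sized point-set in a simple polygon. *Discrete Comput. Geom.*, 63, 2020.

[21] M. H. Overmars. *The Design of Dynamic Data Structures*. Springer, 1983.

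[22] N. Sarnak and R. E. Tarjan. Planar point location using persistent search trees. *Commun. ACM*, 29, 1986.

[23] H. Wang. Dynamic 3D convex hulls revisited and applications. arXiv:2602.18653, 2026. Cited only for its account of [8]; the author reports an error in its main result.
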